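\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{A short proof of the global limit theorem for parabolic equations with a potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koralov and Vainberg described the behavior, as $t+|x|\to\infty$, of the heat kernel of a Schr\"odinger operator with a compactly supported potential and a positive eigenvalue. The ground state governs the kernel inside a cone in space-time, the free kernel governs it outside, and an error function joins the two regimes. We give a short proof of the full theorem. It combines the Duhamel formula and the spectral gap with two elementary lemmas on Gaussian kernels, and needs neither resolvent estimates nor the precise asymptotics of the ground state. The formula for the transition region comes out in a slightly sharper form.
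\end{abstract}

\section{Introduction}

Let $v$ be a continuous function on $\R^d$ with compact support, and let $p(t,x,y)$ be the integral kernel of $e^{tL}$, where $L=\frac12\Delta+v$. Thus
\[
\frac{\partial p}{\partial t}=\frac12\Delta_x p+v(x)p,\quad t>0,\ x\in\R^d,\qquad p(0,x,y)=\delta_y(x).
\]
The essential spectrum of $L$ is $(-\infty,0]$. Suppose that $L$ has a positive eigenvalue. Then the top of the spectrum is a simple isolated eigenvalue $\lambda_0>0$, with a positive eigenfunction $\psi$ that we normalize by $\|\psi\|_{L^2}=1$.

The asymptotics of $p$ for bounded $y$ and large $t+|x|$ was found by Koralov and Vainberg \cite{KV}. The purpose of this note is to give a simpler proof of their theorem.

Fix a closed ball $B_R=\{|z|\le R\}$ that contains the support of $v$. The point $y$ always lies in $B_R$, and all the estimates are uniform in $y$. We write
\[
k=\sqrt{2\lambda_0},\qquad r=|x-y|,\qquad \theta=\frac rt,\qquad \alpha=\frac{x-y}{r},
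\]
and $p_0(t,x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$. The behavior of $p$ changes across the cone $\theta=k$. For $\varepsilon>0$, put
\[
C^{\rm int}_\varepsilon=\{(t,x):\theta\le k-\varepsilon\},\qquad
C^{\rm ext}_\varepsilon=\{(t,x):\theta\ge k+\varepsilon\}.
\]
The standard normal distribution function is denoted by $\Phi$, so that $2\Phi(u)=1+{\rm erf}(u/\sqrt2)$.

\begin{theorem}\label{main}
(a) Given $\varepsilon>0$, one can find $\delta>0$ for which
\begin{equation}\label{ta}
p(t,x,y)=e^{\lambda_0t}\psi(x)\psi(y)\big(1+O(e^{-\delta t})\big),\qquad t\to\infty,\ (t,x)\in C^{\rm int}_\varepsilon .
\end{equation}

\noindent
(b) Given $\varepsilon>0$, we have
\begin{equation}\label{tb}
p(t,x,y)=p_0(t,x-y)\Big(a(\theta,\alpha,y)+O\Big(\frac{t}{|x-y|^2}\Big)\Big),\qquad |x|\to\infty,\ (t,x)\in C^{\rm ext}_\varepsilon .
\end{equation}
The coefficient
\begin{equation}\label{defa}
a(\theta,\alpha,y)=1+\int_0^\infty\!\!\int_{\R^d}e^{-\frac{\theta^2s}{2}+\theta\langle\alpha,z-y\rangle}v(z)p(s,z,y)\,dz\,ds,\qquad\theta>k,
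\end{equation}
is continuous and positive, and
\begin{equation}\label{asa}
a(\theta,\alpha,y)=1+\frac1\theta\Big(\int_0^\infty v(y+s\alpha)\,ds+o(1)\Big),\qquad\theta\to\infty,
\end{equation}
uniformly in $\alpha$ and $y$. The term $o(1)$ improves to $o(\theta^{-1/2})$ for $v\in C^1$ and to $O(\theta^{-1})$ for $v\in C^2$. In particular, $a$ lies between two positive constants when $\theta\ge k+\varepsilon$.

\medskip\noindent
(c) There are $\delta>0$ and a continuous function $a_2$ on $[0,\infty)\times S^{d-1}\times B_R$ such that, for each $\varepsilon_0>0$,
\begin{equation}\label{tc}
\begin{split}
p(t,x,y)={}&e^{\lambda_0t}\psi(x)\psi(y)\Big(1+{\rm erf}\Big(\sqrt t\,\frac{k-\theta}{\sqrt2}\Big)\Big)\Big(\frac12+O(e^{-\delta t})\Big)\\
&+p_0(t,x-y)\big(a_2(\theta,\alpha,y)+O(t^{-1})\big)
\end{split}
\end{equation}
as $t+|x-y|\to\infty$ with $\theta\le1/\varepsilon_0$.
\end{theorem}

\noindent
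{\bf Remark 1.} Parts (a) and (b) are the same as in \cite[Theorem 1.1]{KV}. Part~(c) is stated there with $a_1(\theta,x/|x|,y)+O(|x|^{-1/2})$ in place of $\frac12+O(e^{-\delta t})$, where $a_1$ is some continuous function equal to $\frac12$ for $\theta\le k$, and with $O(|x-y|^{-1})$ in place of $O(t^{-1})$. Since $|x|$ and $|x-y|$ are $O(t)$ in the region under consideration, (\ref{tc}) implies that statement, with $a_1\equiv\frac12$.

\medskip\noindent
{\bf Remark 2.} Outside the cone, the first term in (\ref{tc}) is comparable to $p_0$, so the pair $(a_1,a_2)$ is not unique, and ours differs from the pair constructed in \cite{KV}. With $a_1\equiv\frac12$, the function $a_2$ is obtained from $a$ by removing its pole at $\theta=k$. This is shown in Section~\ref{app}, where the asymptotics of $\psi$ is also recovered as a by-product.

\medskip
The origin of the cone is easy to see in probabilistic terms. The kernel $p$ is the mean density of a branching Brownian motion whose branching rate minus killing rate is $v$. A particle that spends time $u$ traveling from $x$ to the support of $v$ pays the factor $e^{-r^2/2u}$, and its progeny then grows by the factor $e^{\lambda_0(t-u)}$. The product is largest at $u=r/k$, and this travel time is available exactly when $\theta\le k$. The error function accounts for the fluctuations of the travel time around $r/k$.

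\medskip
We now compare the argument with earlier work. We refer to \cite{KV} for previous versions of Part (a) and for the literature on front propagation, and to \cite{HK} for a recent application of the theorem. From \cite{KV} we keep the general scheme: the Duhamel formula, the separation of the ground state, the identity (\ref{Q}) for a ratio of Gaussian kernels, the rescaling that leads to (\ref{asa}), and a change of variable that makes the phase quadratic. No result of \cite{KV} is assumed. The proof becomes shorter for three reasons.

First, Part (a) is proved in \cite{KV} by a Laplace transform, resolvent bounds and a shift of the contour. Here it follows from the spectral theorem and an exponential Chebyshev inequality. The use of the spectral gap together with the Duhamel formula follows Nishimori and Shiozawa \cite{NS}, who studied the mass of $p$ outside large balls.

Second, one pointwise inequality (Lemma~\ref{ratio}) gives the remainder in Part~(b) and the contribution of the rest of the spectrum in Part (c). Combined with Jensen's inequality, it also gives the lower bounds on $a$ and $\psi$. The lemma compares a Brownian bridge with a Brownian motion with drift. A comparison of this kind, without drift, was used by Pemantle and Penrose \cite{PP}.

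Third, in \cite{KV} the error function is obtained separately for each point $z$ of the support of $v$. It then has to be re-expanded around a common argument, with several cases, and the result has to be matched with the asymptotics of $\psi$. We integrate in $z$ first and compare the incomplete time integral with the complete one, which is exactly $\psi(x)$. These steps then disappear. The required expansion (Lemma~\ref{gauss}) is classical, see Bleistein \cite{Bl} and Temme \cite{Te}. We prove it in a few lines using the semigroup solution of Stein's equation, due to Barbour \cite{Ba} and G\"otze \cite{Go}.

\section{Proof of the main result}

Let $V=\max|v|$. The positive constants $C$ and $c$ may change from line to line. They may depend on $d$, $v$, $R$ and the range of $\theta$ under consideration, but not on $t,x,y$. We write $Z$ for a standard Gaussian vector, of the dimension required by the context.

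We use two standard formulas. The kernel $p$ is continuous and symmetric in $x,y$, and it is given by the Feynman--Kac formula (see \cite{Si})
\begin{equation}\label{fk}
p(t,x,y)=p_0(t,x-y)\,\E\exp\int_0^tv(X_s)\,ds .
\end{equation}
Here $X$ is the Brownian bridge from $y$ to $x$, so the density of $X_s$ at $z$ is $p_0(s,z-y)p_0(t-s,x-z)/p_0(t,x-y)$. In particular,
\begin{equation}\label{crude}
0<p\le e^{Vt}p_0,\qquad |p-p_0|\le Vte^{Vt}p_0,
\end{equation}
and $\psi=e^{-\lambda_0}e^L\psi$ is bounded, continuous and strictly positive. The Duhamel formula reads
\begin{equation}\label{duh}
p=p_0+D[p],\qquad D[f]:=\int_0^t\!\!\int_{B_R}p_0(t-s,x-z)v(z)f(s,z)\,dz\,ds .
\end{equation}
Outside square brackets, $p$ and $p_0$ without arguments stand for $p(t,x,y)$ and $p_0(t,x-y)$. Inside square brackets, $(t,x)$ is replaced by $(s,z)$.

Let $\mu\in[0,\lambda_0)$ be the supremum of the spectrum of $L$ with $\lambda_0$ removed, and let
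\[
\beta(s,z,y)=p(s,z,y)-e^{\lambda_0s}\psi(z)\psi(y).
\]
By (\ref{crude}), the functions $f_y=p(\frac12,\cdot,y)$ are uniformly bounded in $L^2$. Also, $(f_y,\psi)=e^{\lambda_0/2}\psi(y)$. Hence $\beta(s,z,y)=(e^{(s-1)L}\Pi f_y,f_z)$ for $s\ge1$, where $\Pi$ is the orthogonal projection onto $\psi^\perp$. The spectral theorem for $s\ge1$ and (\ref{crude}) for $s<1$ give
\begin{equation}\label{gap}
|\beta(s,z,y)|\le Ce^{\mu s}+Cp_0(s,z-y)\mathbf 1_{\{s<1\}},\qquad s>0 .
\end{equation}
Substituting $p=\beta+e^{\lambda_0s}\psi(z)\psi(y)$ into $D[p]$, we get
\begin{equation}\label{dec}
p=p_0+D[\beta]+e^{\lambda_0t}\psi(y)J(t),
\end{equation}
where
\[
J(t)=\int_0^t\!\!\int_{B_R}e^{-\lambda_0u}p_0(u,x-z)v(z)\psi(z)\,dz\,du .
\]
Since $(\lambda_0-\frac12\Delta)\psi=v\psi$, we have $J(\infty)=\psi(x)$.

We will also need the exponential Chebyshev inequality
\begin{equation}\label{cheb}
\int_{B_R}p_0(u,x-z)\,dz\le e^{m(R-|x|)+m^2u/2},\qquad m,u>0,\ x\in\R^d .
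\end{equation}
It follows by integrating $\mathbf 1_{B_R}(z)\le e^{m(R-\langle n,z\rangle)}$ against $p_0(u,x-z)$, where $n$ is a unit vector with $\langle n,x\rangle=|x|$.

The first lemma identifies the limit of $D[f]/p_0$. Put $w=z-y-s\theta\alpha$ and
\[
K(s,z)=e^{-\frac{\theta^2s}{2}+\theta\langle\alpha,z-y\rangle},\qquad
S[f]=\int_0^\infty\!\!\int_{B_R}K(s,z)v(z)f(s,z)\,dz\,ds,
\]
so that $a=1+S[p]$.

\begin{lemma}\label{ratio}
If $r\ge8R$, $r^2\ge t$, and $S[f]$ converges absolutely, then
\begin{equation}\label{rat1}
\Big|\frac{D[f]}{p_0}-S[f]\Big|\le\frac Ct\int_0^\infty\!\!\int_{B_R}(s+|w|^2)K|f|\,dz\,ds .
\end{equation}
In particular, suppose that $\int_{B_R}|f(s,z)|\,dz\le Ce^{\nu s}$ with $\nu\ge0$, and that $\theta$ stays in a compact subset of $(\sqrt{2\nu},\infty)$. Then $S[f]$ is bounded and
\begin{equation}\label{rat2}
D[f]=p_0\big(S[f]+O(t^{-1})\big),\qquad t\to\infty .
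\end{equation}
\end{lemma}

\begin{proof}
Let $b=1-s/t$. Since $x-z=(t-s)\theta\alpha-w$, expanding the square gives
\begin{equation}\label{Q}
\frac{p_0(t-s,x-z)}{p_0(t,x-y)}=K(s,z)\,Q,\qquad Q=b^{-d/2}e^{-|w|^2/(2tb)},\qquad 0<s<t .
\end{equation}
Set $Q=0$ for $s\ge t$. To prove (\ref{rat1}), it suffices to check that
\[
|Q-1|\le C(s+|w|^2)/t,\qquad s>0,\ z\in B_R .
\]
If $s\le t/2$, then $|Q-1|\le(b^{-d/2}-1)+|w|^2/t\le C(s+|w|^2)/t$. If $t/2<s<t$, then $|w|\ge r/2-2R\ge r/4$, and so $Q\le b^{-d/2}e^{-1/(32b)}\le C$. Thus $|Q-1|\le C\le2Cs/t$ for all $s>t/2$.

For bounded $\theta$ and $z\in B_R$, we have $K\le Ce^{-\theta^2s/2}$ and $s+|w|^2\le C(1+s^2)$. This gives the second statement.
\end{proof}

By (\ref{gap}), the second statement applies to $f=p_0,\beta,p$ with $\nu=0,\mu,\lambda_0$, respectively. In each case, $S[f]$ is continuous in $(\theta,\alpha,y)$ for $\theta>\sqrt{2\nu}$, by dominated convergence.

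The case $f=p_0$ yields the two lower bounds that we need. By Jensen's inequality in (\ref{fk}),
\begin{equation}\label{low}
p\ge p_0\exp\big(D[p_0]/p_0\big)\ge c\,p_0
\end{equation}
if $t$ is large and $\theta$ stays in a compact subset of $(0,\infty)$. For large $|x|$, we apply this with $t=|x|/k$ and get
\[
\psi(x)\ge e^{-\lambda_0t}\int_{B_R}p(t,x,y)\psi(y)\,dy\ge c\,t^{-d/2}e^{-\lambda_0t-(|x|+R)^2/2t}.
\]
The last exponent equals $-k|x|+O(1)$. Since $\psi$ is continuous and positive,
\begin{equation}\label{lowpsi}
\psi(x)\ge c\,(1+|x|)^{-d/2}e^{-k|x|},\qquad x\in\R^d .
\end{equation}

\medskip\noindent
{\it Proof of Part (a).} Choose $m$ with $\max(\sqrt{2\mu},k-\varepsilon)<m<k$, and put $G=e^{m^2t/2-m|x|}$. For $t\ge1$, we have $p_0\le e^{-r^2/2t}\le e^{m^2t/2-mr}\le CG$. By (\ref{gap}), the semigroup property of $p_0$, and (\ref{cheb}),
\[
|D[\beta]|\le Cp_0+C\int_0^te^{\mu s}e^{m^2(t-s)/2-m|x|}\,ds\le CG .
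\]
By (\ref{cheb}) again,
\[
e^{\lambda_0t}|J(t)-\psi(x)|\le C\int_t^\infty e^{\lambda_0(t-u)}e^{m^2u/2-m|x|}\,du\le CG .
\]
Thus (\ref{dec}) gives $|p-e^{\lambda_0t}\psi(x)\psi(y)|+p_0\le CG$. In $C^{\rm int}_\varepsilon$ we have $|x|\le(k-\varepsilon)t+R$. Using (\ref{lowpsi}) and $\frac{k+m}{2}-(k-\varepsilon)\ge\frac\varepsilon2$, we obtain
\begin{equation}\label{inner}
\frac{|p-e^{\lambda_0t}\psi(x)\psi(y)|+p_0}{e^{\lambda_0t}\psi(x)\psi(y)}
\le Ct^{d/2}e^{-(k-m)\left(\frac{k+m}{2}t-|x|\right)}\le Ct^{d/2}e^{-(k-m)\varepsilon t/2}.
\end{equation}
This proves (\ref{ta}) with any $\delta<(k-m)\varepsilon/2$.

\medskip\noindent
{\it Proof of Part (b).} If $\theta$ stays in a compact subset of $(k,\infty)$, then $t^{-1}$ is comparable to $t/r^2$, and (\ref{tb}) follows from (\ref{duh}) and (\ref{rat2}) with $f=p$. The continuity of $a=1+S[p]$ was noted above. Letting $t\to\infty$ in (\ref{low}) with $\theta,\alpha,y$ fixed, we see that $a>0$.

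It remains to consider $\theta\ge2V+2$. Observe that
\[
K(s,z)p_0(s,z-y)=p_0(s,w),\qquad(s+|w|^2)p_0(s,w)\le Cs\,p_0(2s,w).
\]
We use (\ref{cheb}) with $m=1$ and $u=2s$ at the point $y+s\theta\alpha$, whose norm is at least $s\theta-R$. This gives
\begin{equation}\label{big}
\int_0^\infty\!\!\int_{B_R}(s+|w|^2)K\,e^{Vs}p_0(s,z-y)\,dz\,ds
\le C\int_0^\infty se^{(V+1-\theta)s}\,ds\le\frac{C}{\theta^2}.
\end{equation}
The conditions $r\ge8R$ and $r^2/t=r\theta\ge1$ hold for large $|x|$. Therefore, (\ref{rat1}), (\ref{crude}) and (\ref{big}) show that $|p/p_0-a|\le C/(t\theta^2)=Ct/r^2$, which proves (\ref{tb}).

The second inequality in (\ref{crude}), together with (\ref{big}), gives $S[p]=S[p_0]+O(\theta^{-2})$. After the substitution $s\to s/\theta$ in $S[p_0]$, this becomes
\[
a-1=\frac1\theta\int_0^\infty\E\,v\big(y+s\alpha+\sqrt{s/\theta}\,Z\big)\,ds+O(\theta^{-2}).
\]
By (\ref{cheb}) with $m=\theta$ and $u=s/\theta$, the integrand is at most $Ve^{\theta(2R-s/2)}$ in absolute value. So the integral over $s>4R$, where $v(y+s\alpha)=0$, is $O(\theta^{-1})$. For $s\le4R$, we use the uniform continuity of $v$, or Taylor's formula and $\E Z=0$. They show that the integrand differs from $v(y+s\alpha)$ by $o(1)$, $o(\theta^{-1/2})$ or $O(\theta^{-1})$ when $v$ belongs to $C$, $C^1$ or $C^2$, respectively, uniformly in $s,\alpha,y$. This proves (\ref{asa}).

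\medskip\noindent
{\it Proof of Part (c).} The only new term to be studied is $J(t)$. The next lemma will express it through $J(\infty)$.

\begin{lemma}\label{gauss}
Let $h$ be a smooth function on $\R$ with $|h^{(j)}(\omega)|\le C_0e^{N\omega^2}$ for $0\le j\le3$, where $N>0$. Then, for $r\ge8N$ and $l\in\R$,
\[
\int_{-\infty}^lh(\omega)e^{-r\omega^2/2}\,d\omega
=\Phi(l\sqrt r)\int_{-\infty}^\infty h(\omega)e^{-r\omega^2/2}\,d\omega-\frac{g(l)}{r}\,e^{-rl^2/2},
\]
where $\big|g(l)-\int_0^1h'(\rho l)\,d\rho\big|\le C_0e^{2Nl^2}/r$.
\end{lemma}

\begin{proof}
For $0\le\tau\le1/r$, the function $U(\tau,\omega)=\E\,h(\omega+\sqrt\tau Z)$ solves the heat equation $U_\tau=\frac12U_{\omega\omega}$. Since $N(\omega+\sqrt\tau Z)^2\le2N\omega^2+Z^2/4$, we have $|\partial_\omega^jU|\le\sqrt2\,C_0e^{2N\omega^2}$ for $0\le j\le3$. Define
\[
g(l)=\int_0^1U_\omega\Big(\frac{1-\rho^2}{r},\rho l\Big)\,d\rho .
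\]
The estimate on $g$ holds because $U_\omega(0,\cdot)=h'$ and $\partial_\tau U_\omega=\frac12U_{\omega\omega\omega}$. Next,
\[
h(l)-U\Big(\frac1r,0\Big)=\int_0^1\frac{d}{d\rho}U\Big(\frac{1-\rho^2}{r},\rho l\Big)d\rho
=\int_0^1\Big(lU_\omega-\frac\rho rU_{\omega\omega}\Big)d\rho=lg(l)-\frac{g'(l)}r .
\]
When multiplied by $e^{-rl^2/2}$, the right-hand side becomes the derivative of $-g(l)e^{-rl^2/2}/r$, a function that vanishes at $-\infty$. It remains to integrate from $-\infty$ to $l$ and to note that $U(1/r,0)=\sqrt{r/2\pi}\int_\R h(\omega)e^{-r\omega^2/2}d\omega$.
\end{proof}

Fix $\theta_0\in(\sqrt{2\mu},k)$. In the region of Part (c) we have $t\to\infty$. Suppose first that $\theta_0\le\theta\le1/\varepsilon_0$, so that $r$ is comparable to $t$. In the integral $J(t)$, put
\[
q=\frac ru,\qquad\omega=\frac{k-q}{\sqrt q},\qquad\text{that is,}\quad\sqrt q=\frac{\sqrt{\omega^2+4k}-\omega}{2}.
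\]
As $u$ increases from $0$ to $\infty$, the variable $\omega$ increases from $-\infty$ to $\infty$. The value $u=t$ corresponds to $\omega=l:=(k-\theta)/\sqrt\theta$, which is bounded, and $l\sqrt r=\sqrt t(k-\theta)$. Moreover,
\begin{equation}\label{phase}
\lambda_0u+\frac{r^2}{2u}=kr+\frac{r\omega^2}{2},\qquad du=\frac{2r\,d\omega}{\sqrt q\,(k+q)} .
\end{equation}
Since $|x-z|^2=r^2-2r\langle\alpha,z-y\rangle+|z-y|^2$, we obtain
\begin{equation}\label{Jh}
J(t)=r(2\pi r)^{-d/2}e^{-kr}\int_{-\infty}^lh_r(\omega)e^{-r\omega^2/2}\,d\omega,
\end{equation}
where
\[
h_r(\omega)=\frac{2q^{(d-1)/2}}{k+q}\int_{B_R}\exp\Big(q\langle\alpha,z-y\rangle-\frac{q|z-y|^2}{2r}\Big)v(z)\psi(z)\,dz .
\]
The same formula with $l=\infty$ gives $J(\infty)=\psi(x)$.

As a function of $\sqrt q$, the expression $h_r$ is smooth, and each of its derivatives is $O(e^{Cq})$. In turn, $\sqrt q$ has bounded derivatives of all positive orders in $\omega$, and $q\le\omega^2+2k$. Hence $h_r$ satisfies the hypothesis of Lemma~\ref{gauss}, with constants that do not depend on $r\ge1$, $\alpha$ or $y$. Also, $h_r'=h_\infty'+O(r^{-1})$ for bounded $\omega$, where $h_\infty$ is obtained by setting $1/r=0$.

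We apply the lemma to (\ref{Jh}). By (\ref{phase}) with $u=t$, we have $(2\pi r)^{-d/2}e^{\lambda_0t-kr-rl^2/2}=\theta^{-d/2}p_0$. Therefore,
\[
e^{\lambda_0t}J(t)=e^{\lambda_0t}\psi(x)\,\Phi\big(\sqrt t(k-\theta)\big)-\theta^{-d/2}p_0\Big(\int_0^1h_\infty'(\rho l)\,d\rho+O(t^{-1})\Big).
\]
Insert this into (\ref{dec}), and use (\ref{rat2}) with $f=\beta$, which is allowed since $\theta_0>\sqrt{2\mu}$. The result is
\[
p=e^{\lambda_0t}\psi(x)\psi(y)\,\Phi\big(\sqrt t(k-\theta)\big)+p_0\big(a_2+O(t^{-1})\big),
\]
with the continuous coefficient
\begin{equation}\label{a2}
a_2(\theta,\alpha,y)=1+S[\beta]-\psi(y)\,\theta^{-d/2}\int_0^1h_\infty'(\rho l)\,d\rho,\qquad\theta\ge\theta_0 .
\end{equation}
This is (\ref{tc}), even without the term $O(e^{-\delta t})$.

For $\theta<\theta_0$, set $a_2(\theta,\alpha,y)=(\theta/\theta_0)\,a_2(\theta_0,\alpha,y)$. In this region, (\ref{inner}) with $\varepsilon=k-\theta_0$ gives
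\[
p-a_2p_0=e^{\lambda_0t}\psi(x)\psi(y)\big(1+O(e^{-\delta t})\big)
\]
for some $\delta>0$, while $\Phi(\sqrt t(k-\theta))=1+O(e^{-\varepsilon^2t/2})$. After decreasing $\delta$ if necessary, we obtain (\ref{tc}) here as well. The theorem is proved.
\qed

\section{Appendix}\label{app}

This section is not needed for the proof. It records the asymptotics of $\psi$ and explains how (\ref{tc}) turns into (\ref{tb}) outside the cone. Let
\[
M(q)=\int_{B_R}e^{q\langle\alpha,z-y\rangle}v(z)\psi(z)\,dz .
\]

In the notation of the proof of Lemma~\ref{gauss}, $U(1/r,0)=h_r(0)+O(r^{-1})$. Hence (\ref{Jh}) with $l=\infty$ gives
\begin{equation}\label{aspsi}
\psi(x)=(2\pi r)^{\frac{1-d}{2}}e^{-kr}\big(k^{\frac{d-3}{2}}M(k)+O(r^{-1})\big),\qquad r\to\infty .
\end{equation}
By (\ref{lowpsi}), the last factor is at least $cr^{-1/2}$, so $M(k)>0$. For $y=0$, this is the formula for the ground state in \cite[Remark 1]{KV}.

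Now let $\theta>k$. The definition of $\beta$ gives
\[
a=1+S[\beta]+\frac{2\psi(y)M(\theta)}{\theta^2-k^2}.
\]
The integral in (\ref{a2}) equals $(h_\infty(l)-h_\infty(0))/l$. Substituting the values of $h_\infty$, we find
\begin{equation}\label{pole}
a_2=a-\Big(\frac k\theta\Big)^{\frac{d-1}{2}}\frac{\psi(y)M(k)}{k(\theta-k)} .
\end{equation}
Since $a_2$ is continuous at $\theta=k$, the subtracted term carries the entire singularity of $a$. Finally, let $\theta$ stay in a compact subset of $(k,\infty)$. By (\ref{aspsi}) and the relation $\Phi(-u)=(\sqrt{2\pi}\,u)^{-1}e^{-u^2/2}(1+O(u^{-2}))$ as $u\to\infty$, the first term in (\ref{tc}) equals $p_0(1+O(t^{-1}))$ times the term subtracted in (\ref{pole}). The two terms of (\ref{tc}) therefore add up to $p_0(a+O(t^{-1}))$, in agreement with~(\ref{tb}).

\end{document}
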